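\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\La}{\mathcal L^{(a)}}
\newcommand{\xia}{\xi^{(a)}}
\newcommand{\xis}{\xi^{(s)}}
\newcommand{\mus}{\mu^{(s)}}
\newcommand{\Es}{E^{(s)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Integrality of the singular spectral shift function]{Trace class commutators and integrality of the singular spectral shift function}
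\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular spectral shift function, spectral multiplicity, trace class commutator, resonance index, $\mu$-invariant}
\subjclass[2020]{Primary 47A55; Secondary 47A40, 47B47}

\begin{abstract}
We show that the singular spectral shift function of a path $H_0+rV$ is integer-valued on every set on which its defining integral converges with $|V|$ in place of $V$. The spectral shift function itself need not exist. The proof represents the singular spectral shift as a difference of two spectral multiplicities, and it covers Schr\"odinger operators in all dimensions. We also show that, under the limiting absorption principle alone, the singular spectral shift function exists and equals the total resonance index.
\end{abstract}
\maketitle

\section*{Introduction}

Let $H_r=H_0+rV$ be self-adjoint operators with spectral measures $E_r$. For trace class $V$, the spectral shift function $\xi$ is the density of the measure $\int_0^1\Tr(VE_r(\cdot))\,dr$ \cite{BS}. Replacing $E_r$ by its absolutely continuous part $E^{(a)}_r$ or its singular part $\Es_r$ gives the functions $\xia$ and $\xis$.

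Azamov \cite{Az07} proved that
\begin{equation}\label{F:mu}
\xis(\lambda)=-\mus(\lambda),
\end{equation}
where the integer $\mus$ is the singular part of Pushnitski's $\mu$-invariant. He assumed that $V(H_0-z)^{-1}$ is trace class and that the sandwiched resolvent has regular boundary values, and he suggested that $\xis$ should always be integer-valued. Later he proved this for all trace class $V$ \cite{Az11}, and identified $\xis$ with the total resonance index \cite{Az16}.

The most general result known to us is due to Azamov and Daniels \cite{AD19}. It requires $V=F^*JF$ with $F(H_0-z)^{-1}$ Hilbert--Schmidt, which restricts Schr\"odinger operators to dimensions $1,2,3$. All these proofs reach $\xis$ as the difference $\xi-\xia$, so they need both terms to exist. When only the limiting absorption principle is assumed, the existence of $\xis$, its integrality and formula (\ref{F:mu}) were left open in \cite{AD20,Az21}.

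Here we work with the singular spectrum alone. Suppose that $\Delta$ is a bounded Borel set and
\begin{equation}\label{F:hyp}
\int_0^1\Tr\big(|V|^{1/2}\Es_r(\Delta)|V|^{1/2}\big)\,dr<\infty .
\end{equation}
We show that the absolutely continuous part of $\int^\oplus H_r|_{\Es_r(\Delta)\cH}\,dr$ has finite multiplicity a.e., and that it splits into two summands whose multiplicity functions $m_\pm$ satisfy
$$
\xis(\lambda)=m_+(\lambda)-m_-(\lambda)\quad\text{for a.e. }\lambda\in\Delta
$$
(Theorem \ref{T:main}). Thus Azamov's suggestion is correct whenever the integral defining $\xis$ converges absolutely in the sense of (\ref{F:hyp}). Neither relative compactness of $V$ nor boundary values of the resolvent are needed. The theorem allows $C^2$ paths and form perturbations, and it holds for the pure point and the singular continuous spectrum separately.

We then show that the limiting absorption principle implies a bound of the type (\ref{F:hyp}) on an exhausting sequence of sets, and that $\xis$ is the total resonance index (Theorem \ref{T:LAP}). This gives (\ref{F:mu}) with no trace class hypothesis and answers the questions of \cite{AD20,Az21}.

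Several ideas are borrowed. Spectral averaging by means of a commutator on a direct integral goes back to Howland \cite{Ho}; see also \cite{KS}. The operators $S_\pm$ below are symbols in the sense of Carey and Pincus \cite{CP}. The contour argument in Theorem \ref{T:LAP} comes from \cite{Az16,AD19}. The main new steps are Propositions \ref{P:unitary} and \ref{P:odd} and Lemma \ref{L:norm}.

\section{Results}

Hilbert spaces are separable, and inner products are linear in the second argument. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. An operator function is called measurable if it is weakly Borel.

We begin with known facts about two bounded self-adjoint operators $A$ and $S$ on a Hilbert space $\cL$. Let $\La$ be the absolutely continuous subspace of $A$, and write $u_t=e^{-itA}u$.

\begin{lemma}[Kato, Putnam]\label{L:KP}
If $i[A,S]=Y^*Y$ with $Y$ bounded, then the range of $Y^*$ lies in $\La$.
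\end{lemma}
\begin{proof}
Since $\frac d{dt}\la u_t,Su_t\ra=\|Yu_t\|^2$, the function $\|Yu_t\|$ is in $L^2(\R)$. For $u=Y^*k$, the Fourier transform $\la u,u_t\ra=\la k,Yu_t\ra$ of the spectral measure of $u$ is therefore in $L^2(\R)$.
\end{proof}

Write $\La=\int^\oplus\mathfrak h_\lambda\,d\lambda$, with $A$ acting as multiplication by $\lambda$. For $w\in\cL$, let $\hat w(\lambda)$ represent the projection of $w$ onto $\La$. The set $\cM$ of those $u\in\La$ for which $\|\hat u\|_\infty<\infty$ is dense in $\La$. For $u\in\cM$, Plancherel's theorem gives
\begin{equation}\label{F:Planch}
\int_\R|\la w,u_t\ra|^2dt=2\pi\int|\la\hat w(\lambda),\hat u(\lambda)\ra|^2d\lambda\le2\pi\|\hat u\|_\infty^2\|w\|^2 .
\end{equation}
Let $C=\sum_jc_j\la w_j,\cdot\ra w_j$ be a self-adjoint trace class operator, with $w_j$ orthonormal. Then (\ref{F:Planch}) gives Rosenblum's estimate
\begin{equation}\label{F:Ros}
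\int_\R|\la u_t,Cu_t\ra|\,dt\le2\pi\|\hat u\|_\infty^2\|C\|_1 .
\end{equation}
We put $C(\lambda)=\sum_jc_j\la\hat w_j(\lambda),\cdot\ra\hat w_j(\lambda)$, so that $\int\|C(\lambda)\|_1\,d\lambda\le\|C\|_1$.

We use two classical theorems.

\begin{thm}\label{T:classical}
{\rm(i) (Pearson, see \cite[Theorem XI.7]{RS})} If $[A,S]$ is trace class, then the limits $S_\pm u=\lim_{t\to\pm\infty}e^{itA}Su_t$ exist for all $u\in\La$.

{\rm(ii) (Kre\u\i n \cite{Kr})} If $A'$ is self-adjoint and $A'-A$ is trace class, then there is a compactly supported $\eta\in L^1(\R)$ such that $\Tr(p(A')-p(A))=\int p'\eta\,d\lambda$ for all polynomials $p$.
\end{thm}

The operators $S_\pm$ intertwine $e^{-itA}$ with itself. Hence they act in $\La$, where they are self-adjoint and decomposable, with fibres $S_\pm(\lambda)$. The next lemma belongs to the theory of \cite{CP}; we include a proof.

\begin{lemma}\label{L:trace}
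If $C=\pi i[A,S]$ is trace class, then $S_+(\lambda)-S_-(\lambda)=2C(\lambda)$ for a.e.\ $\lambda$, and $\Tr(CE_A(B))=\int_B\Tr C(\lambda)\,d\lambda$ for every Borel set $B$.
\end{lemma}
\begin{proof}
For $u\in\cM$, by (\ref{F:Planch}),
$$
\la u,(S_+-S_-)u\ra=\frac1\pi\int_\R\la u_t,Cu_t\ra\,dt=2\int\la\hat u(\lambda),C(\lambda)\hat u(\lambda)\ra\,d\lambda .
$$
Replace $u$ by $E_A(B)u$, and let $u$ run over a countable subset of $\cM$ whose values are dense in almost every fibre. This gives the first claim.

The absolutely continuous part of the measure $\Tr(CE_A(\cdot))$ has density $\Tr C(\lambda)$, so it remains to exclude a singular part. The path $A_\tau=e^{-\pi i\tau S}Ae^{\pi i\tau S}$ has the trace norm continuous derivative $e^{-\pi i\tau S}Ce^{\pi i\tau S}$. Hence, for polynomials $p$,
$$
\Tr(p(A_1)-p(A))=\int_0^1\Tr(p'(A_\tau)\dot A_\tau)\,d\tau=\Tr(p'(A)C).
$$
By Theorem \ref{T:classical}(ii), the measure equals $\eta\,d\lambda$.
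\end{proof}

Now let $H_r$, $r\in[0,1]$, be self-adjoint operators on $\cH$ with spectral measures $E_r$. Let $F$ be a linear operator with values in a Hilbert space $\cK$, whose domain contains every $\dom H_r$.

\begin{assump}\label{A:main}
{\rm(i)} The operators $(H_r-i)^{-1}$ and $F(H_r-i)^{-1}$ are bounded for each $r$ and measurable in $r$.

{\rm(ii)} There is a path $J_r$ of bounded self-adjoint operators on $\cK$, of class $C^2$ in norm, such that
$$
\la H_rf,g\ra-\la f,H_sg\ra=\la Ff,(J_r-J_s)Fg\ra,\qquad f\in\dom H_r,\ g\in\dom H_s .
$$

{\rm(iii)} $\Delta$ is a bounded Borel set, and $P_r$ is a measurable family of orthogonal projections such that $P_r$ commutes with $E_r$ and $P_r\le\Es_r(\Delta)$.

{\rm(iv)} $\int_0^1\|FP_r\|_2^2\,dr<\infty$.
\end{assump}

Conditions (i) and (ii) express that $H_r=H+F^*J_rF$. They hold if $F$ is bounded. They also hold for form sums, if $H$ is semibounded and $\|Ff\|^2$ is infinitesimally form bounded with respect to $H$. In the basic case $H_r=H_0+rV$ with $V$ bounded, we take $F=|V|^{1/2}$, $J_r=r\sgn V$ and $P_r=\Es_r(\Delta)$, and (iv) becomes (\ref{F:hyp}).

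Under Assumption \ref{A:main} we define a finite real measure by
\begin{equation}\label{F:xiP}
\xi_P(B)=\int_0^1\Tr\big(\dot J_r\,FP_r\,E_r(B)\,(FP_r)^*\big)\,dr .
\end{equation}
For bounded $F$ the integrand is $\Tr(P_r\dot H_rP_rE_r(B))$. So the choice $P_r=\Es_r(\Delta)$ gives the singular spectral shift measure $\xis$ on $\Delta$. The next lemma shows that this choice is measurable.

\begin{lemma}\label{L:null}
If {\rm(i)} holds, there is a Borel set $N\subset\R\times[0,1]$ whose sections $N_r=\{\lambda:(\lambda,r)\in N\}$ are Lebesgue null and satisfy $\Es_r(B)=E_r(B\cap N_r)$. The singular, pure point and singular continuous parts of $E_r(B)$ are measurable in $r$.
\end{lemma}
\begin{proof}
By the Stone--Weierstrass and monotone class theorems, $r\mapsto f(H_r,r)$ is measurable for every bounded Borel function $f$. For an orthonormal basis $e_j$ of $\cH$ put $\rho_r=\sum_j2^{-j}\la e_j,E_r(\cdot)e_j\ra$, and let
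$$
N=\big\{(\lambda,r):\ n\rho_r\big((\lambda-\tfrac1n,\lambda+\tfrac1n)\big)\to\infty\text{ as }n\to\infty\big\}.
$$
This set is Borel. By the differentiation theorem for measures, $N_r$ is null and carries the singular part of $\rho_r$. For the pure point part use the Borel set $\{(\lambda,r):\rho_r(\{\lambda\})>0\}$.
\end{proof}

The following lemma lets us treat a curved path as a straight one.

\begin{lemma}\label{L:linear}
If {\rm(i)--(iii)} hold, there are a Hilbert space $\cG$, a bounded self-adjoint operator $J$ on $\cG$, and a bounded measurable family $\Phi_r\colon\cK\to\cG$, all depending only on the path $J_r$, such that $\Phi_r^*J\Phi_r=\dot J_r$ and the operators $G_r=\Phi_rFP_r$ satisfy
\begin{equation}\label{F:key}
(H_rP_r)P_s-P_r(H_sP_s)=(r-s)\,G_r^*JG_s .
\end{equation}
\end{lemma}
\begin{proof}
If $J_r=rJ$, take $\cG=\cK$ and $\Phi_r=1$. In general let $K(r,s)=\int_0^1\dot J_{r+\tau(s-r)}\,d\tau$. This function is $C^1$, symmetric in $r,s$, and has self-adjoint values. Also $J_r-J_s=(r-s)K(r,s)$. Define $\alpha_r,\beta_r\colon\cK\to\cK\oplus L^2(0,1;\cK)$ by
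$$
\alpha_rk=\big(K(r,0)k,\ \partial_2K(r,\cdot)k\big),\qquad\beta_rk=\big(k,\ 1_{[0,r]}k\big).
$$
Then $\alpha_r^*\beta_s=K(r,s)=\beta_r^*\alpha_s$. With $\Phi_rk=(\alpha_rk,\beta_rk)$ and $J=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we get $\Phi_r^*J\Phi_s=K(r,s)$. Now (\ref{F:key}) follows from (ii).
\end{proof}

Let $P$ be multiplication by $P_r$ in $L^2(0,1;\cH)$, and let $\cL$ be its range. On $\cL$ consider the commuting bounded self-adjoint operators
$$
(Au)(r)=H_ru(r),\qquad(Xu)(r)=ru(r).
$$
The notation $\La$, $\mathfrak h_\lambda$, $\cM$, $u_t$ now refers to this $A$. We also write $X$ for multiplication by $r$ in other $L^2$ spaces. A bounded operator on scalar $L^2$ functions is extended to Hilbert space valued functions by tensoring with the identity.

The Hilbert transform
$$
(\Theta u)(r)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\R\frac{u(s)}{r-s}\,ds
$$
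is self-adjoint and unitary on $L^2(\R)$. Let $\cI_n$ be the partition of $[0,1]$ into $2^n$ equal intervals, and let $\Av_n$ be the operator of averaging over these intervals. Put
$$
\Theta_n=\sum_{I\in\cI_n}1_I\Theta1_I,\qquad S_n=P\Theta_nP|_\cL,\qquad S=S_0 .
$$
Then $\|\Theta_n\|\le1$ and
\begin{equation}\label{F:XTheta}
\pi i[X,\Theta_n]=2^{-n}\Av_n .
\end{equation}

\begin{lemma}\label{L:comm}
Let {\rm(i)--(iii)} hold and let $\sup_r\|G_r\|<\infty$. Let $G\colon L^2(0,1;\cH)\to L^2(0,1;\cG)$ be multiplication by $G_r$. Then for every bounded operator $R$ on $L^2(0,1)$,
$$
[A,PRP]=G^*J[X,R]\,G\quad\text{on }\cL .
$$
\end{lemma}
\begin{proof}
If $R$ has a bounded kernel, multiply (\ref{F:key}) by this kernel and integrate. In general, $\Av_nR\Av_n$ has a bounded kernel and tends strongly to $R$.
\end{proof}

Until Theorem \ref{T:main} we suppose that Assumption \ref{A:main} holds and, in addition,
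\begin{equation}\label{F:bdd}
\sup_r\|FP_r\|_2<\infty .
\end{equation}
Define $U_n\colon\cG^{2^n}\to L^2(0,1;\cG)$ by $U_n(k_I)_{I\in\cI_n}=\sum_I1_Ik_I$. Then
\begin{equation}\label{F:U}
U_nU_n^*=2^{-n}\Av_n,\qquad\|G^*U_n\|_2^2=\int_0^1\|G_r\|_2^2\,dr .
\end{equation}
By Lemma \ref{L:comm} and (\ref{F:XTheta}), the operator
\begin{equation}\label{F:C}
C:=\pi i[A,S]=(G^*U_0)\,J\,(G^*U_0)^*
\end{equation}
is trace class, so the limits $S_\pm$ exist. Moreover,
\begin{equation}\label{F:xiC}
\Tr(CE_A(B))=\int_0^1\Tr\big(JG_rE_r(B)G_r^*\big)\,dr=\xi_P(B).
\end{equation}
In view of Lemma \ref{L:trace}, our task is to determine $S_\pm$. The singularity of the spectrum is used only in the next lemma.

\begin{lemma}\label{L:local}
For every $u\in\La$ and every $n$, as $t\to\pm\infty$,
$$
\|\Theta_nu_t\|\to\|u\|\qquad\text{and}\qquad e^{itA}S_nu_t\to S_\pm u .
$$
\end{lemma}
\begin{proof}
Since $X$ commutes with $A$, it acts in $\La$ with self-adjoint fibres $X(\lambda)$. For a bounded Borel function $f$, the operator $f(A,X)$ is multiplication by $f(H_r,r)$, and its fibres on $\La$ are $f(\lambda,X(\lambda))$. Indeed, both statements hold for polynomials and are preserved by bounded pointwise limits.

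Take $f=1_N$, with $N$ from Lemma \ref{L:null}. By (iii), $1_N(A,X)=1$. So for a.e.\ $\lambda$ the spectral measure of $X(\lambda)$ is carried by $\{r:(\lambda,r)\in N\}$. By Fubini's theorem this set is null for a.e.\ $\lambda$. Thus $X(\lambda)$ has no absolutely continuous spectrum.

Let $Yu=\int_0^1u(r)\,dr$. By (\ref{F:XTheta}), for $u\in\La$,
$$
\|Yu_t\|^2=\la u_t,\pi i[X,S]u_t\ra\to\la u,\pi i[X,S_\pm]u\ra .
$$
Hence $i[X(\lambda),S_\pm(\lambda)]\ge0$ for a.e.\ $\lambda$. Lemma \ref{L:KP}, applied in $\mathfrak h_\lambda$, shows that this commutator is zero. Therefore $Yu_t\to0$.

Applying this to $b(X)u$, we get $\int_0^1b(r)u_t(r)\,dr\to0$ for every bounded Borel function $b$. By norm approximation, $Ru_t\to0$ for every compact operator $R\colon L^2(0,1)\to L^2(\R)$.

Suppose that $u$ is supported in a compact set $\Omega\subset[0,1]$ which contains no endpoint of an interval from $\cI_n$. Then so is $u_t$. The kernel of $(\Theta-\Theta_n)1_\Omega$ is square integrable, so $(\Theta-\Theta_n)u_t\to0$ in $L^2(\R;\cH)$. Such vectors are dense in $\La$, so the convergence holds for all $u\in\La$. Since $\Theta$ is unitary, the first claim follows. We also get $(\Theta_n-\Theta_0)u_t\to0$, which gives the second.
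\end{proof}

Let $\theta_n=\Theta_n1$. On an interval $(a,b)\in\cI_n$ we have $\theta_n(r)=\frac1{\pi i}\log\frac{r-a}{b-r}$. So $\Av_n\theta_n=0$, and $\|\theta_n\|_{L^4}$ is finite and independent of $n$.

\begin{lemma}\label{L:freeze}
If $g$ is a bounded measurable function on $[0,1]$ with values in a Hilbert space, then $\|\Theta_ng-\theta_ng\|_{L^2}\to0$.
\end{lemma}
\begin{proof}
Since $\Theta_n\Av_ng=\theta_n\Av_ng$, the norm is at most $\|g-\Av_ng\|_{L^2}+\|\theta_n\|_{L^4}\|g-\Av_ng\|_{L^4}$. Both terms tend to zero.
\end{proof}

\begin{prop}\label{P:unitary}
$S_\pm^2=1$ on $\La$.
\end{prop}
\begin{proof}
Consider on $\cL$ the contractions
$$
W_n=P\Theta_n(1-P)\Theta_nP=P\Theta_n^2P-S_n^2 .
$$
Let $u\in\cM$. By Lemma \ref{L:local}, $\la u_t,W_nu_t\ra\to\|u\|^2-\|S_\pm u\|^2$ as $t\to\pm\infty$. This limit does not depend on $n$. Integrating the derivative in $t$ and using (\ref{F:Ros}), we get
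\begin{equation}\label{F:leak}
\big|\|u\|^2-\|S_\pm u\|^2\big|\le\la u,W_nu\ra+2\pi\|\hat u\|_\infty^2\,\|[A,W_n]\|_1 .
\end{equation}
We show that both terms on the right tend to zero as $n\to\infty$.

If $v\in\cL$ is bounded as a function of $r$, then $(1-P)\theta_nv=0$, and by Lemma \ref{L:freeze}
$$
\la v,W_nv\ra=\|(1-P)(\Theta_nv-\theta_nv)\|^2\to0 .
$$
Such $v$ are dense in $\cL$, so $\la u,W_nu\ra\to0$.

Next put $D=U_nU_n^*$. By Lemma \ref{L:comm}, (\ref{F:XTheta}) and (\ref{F:U}),
\begin{align*}
\pi i[A,P\Theta_n^2P]&=G^*JD\Theta_nG+G^*\Theta_nDJG,\\
\pi i[A,S_n^2]&=G^*JDG\Theta_nP+P\Theta_nG^*DJG .
\end{align*}
Since $G=GP$, it follows that $\pi i[A,W_n]=Z_n+Z_n^*$, where
$$
Z_n=P\,(G^*\Theta_n-\Theta_nG^*)U_n\cdot(G^*JU_n)^* .
$$
By (\ref{F:U}), the Hilbert--Schmidt norm of the last factor is bounded in $n$.

By (\ref{F:bdd}), $g(r)=G_r^*$ is a bounded measurable function with values in the Hilbert space of Hilbert--Schmidt operators from $\cG$ to $\cH$. The operator $(G^*\Theta_n-\Theta_nG^*)U_n$ sends a vector $k$ in the $I$-th copy of $\cG$ to $1_I(\theta_ng-\Theta_ng)k$. Summing over $I$ and over an orthonormal basis of $\cG$, and using Lemma \ref{L:freeze}, we obtain
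$$
\|(G^*\Theta_n-\Theta_nG^*)U_n\|_2=\|\theta_ng-\Theta_ng\|_{L^2}\to0 .
$$
Hence $\|[A,W_n]\|_1\to0$. By (\ref{F:leak}), the self-adjoint operators $S_\pm$ are isometric on the dense set $\cM$.
\end{proof}

\begin{prop}\label{P:odd}
$S_-=-S_+$.
\end{prop}
\begin{proof}
Let $u\in\cM$ and write $C=\sum_jc_j\la w_j,\cdot\ra w_j$ as before. We have $\pi i[A,S_n]=\sum_{I\in\cI_n}1_IC1_I$. Integrate $\frac d{dt}\la u_t,S_nu_t\ra$ over the two half-lines. By Lemma \ref{L:local},
\begin{equation}\label{F:sum}
\la u,(S_++S_-)u\ra=2\la u,S_nu\ra+\frac1\pi\sum_jc_j\,q_n(w_j),
\end{equation}
where
$$
q_n(w)=\sum_{I\in\cI_n}\int_\R\sgn(t)\,|\la1_Iw,u_t\ra|^2\,dt .
$$
Since $\Av_n\Theta_n\Av_n=0$ and $\Av_nu\to u$, we have $\la u,S_nu\ra\to0$. By (\ref{F:Planch}), the Hermitian forms $q_n$ satisfy $|q_n(w)|\le2\pi\|\hat u\|_\infty^2\|w\|^2$. By dominated convergence in $j$, it remains to show that $q_n(w)\to0$ for each $w$.

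The number $q_n(w)$ depends only on the projection of $w$ onto the cyclic subspace of the pair $(A,X)$ generated by $u$. By the uniform bound it is enough to consider a dense subset of that subspace. So we may take $w=\sum_{I'\in\cI_m}p_{I'}(A)^*1_{I'}u$, where the $p_{I'}$ are polynomials.

Let $n\ge m$ and $I\in\cI_n$. Then $\la1_Iw,u_t\ra=\int p(\lambda)e^{-it\lambda}\,d\nu_I(\lambda)$, where $p$ is one of the $p_{I'}$ and $\nu_I$ is the spectral measure of $A$ for the vector $1_Iu$. We have $\int\sgn(t)e^{itx-\eps|t|}\,dt=2ix/(x^2+\eps^2)$. The $I$-th term of $q_n(w)$ is real, so it equals
$$
-2\lim_{\eps\to0^+}\iint\Im\big(\overline{p(\lambda)}\,p(\lambda')\big)\frac{\lambda-\lambda'}{(\lambda-\lambda')^2+\eps^2}\,d\nu_I(\lambda)\,d\nu_I(\lambda').
$$
On the spectrum of $A$ we have $|\Im(\overline{p(\lambda)}p(\lambda'))|\le c|\lambda-\lambda'|$, with $c$ independent of $n$ and $I$. Therefore
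$$
|q_n(w)|\le2c\sum_{I\in\cI_n}\|1_Iu\|^4\le2c\|u\|^2\max_{I\in\cI_n}\|1_Iu\|^2\to0 .
$$
So the left side of (\ref{F:sum}) vanishes for all $u\in\cM$.
\end{proof}

We now drop the extra condition (\ref{F:bdd}).

\begin{thm}\label{T:main}
Let Assumption \ref{A:main} hold. Then the measure $\xi_P$ is absolutely continuous and its density is a.e.\ integer-valued.

More precisely, the absolutely continuous part of $A=\int^\oplus H_r|_{P_r\cH}\,dr$ is an orthogonal sum $A_+\oplus A_-$, where the multiplicity functions $m_\pm$ of $A_\pm$ are integrable and
$$
\xi_P(\lambda)=m_+(\lambda)-m_-(\lambda)\quad\text{for a.e. }\lambda .
$$
If $J_r=rJ$ with $J\ge0$, then $m_-=0$.
\end{thm}
\begin{proof}
Suppose first that (\ref{F:bdd}) holds. By (\ref{F:xiC}) and Lemma \ref{L:trace}, $\xi_P$ is absolutely continuous with density $\Tr C(\lambda)$. By Lemma \ref{L:trace} and Proposition \ref{P:odd}, $C(\lambda)=S_+(\lambda)$. By Proposition \ref{P:unitary}, $C(\lambda)^2=1$. Since $C(\lambda)$ is trace class, $\mathfrak h_\lambda$ is finite-dimensional for a.e.\ $\lambda$.

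Let $A_\pm$ be the part of $A$ in $\ker(S_+\mp1)\subset\La$. Then $\Tr C(\lambda)=m_+(\lambda)-m_-(\lambda)$, and
\begin{equation}\label{F:mult}
\int(m_++m_-)\,d\lambda=\int\|C(\lambda)\|_1\,d\lambda\le\|C\|_1\le c\int_0^1\|FP_r\|_2^2\,dr,
\end{equation}
where $c$ depends only on the path $J_r$. If $J_r=rJ$ with $J\ge0$, then $C\ge0$ by (\ref{F:C}), so $m_-=0$.

In general, for $j=1,2,\dots$ put $P_r^j=P_r$ if $j-1\le\|FP_r\|_2<j$, and $P_r^j=0$ otherwise. Each family $P^j$ satisfies Assumption \ref{A:main} and (\ref{F:bdd}). We have $\xi_P=\sum_j\xi_{P^j}$, and $A$ is the orthogonal sum of the corresponding operators $A^j$. Put $A_\pm=\bigoplus_jA^j_\pm$. By (\ref{F:mult}) and (iv), the series $m_\pm=\sum_jm^j_\pm$ converge in $L^1$, and the theorem follows.
\end{proof}

\begin{cor}\label{C:parts}
Let Assumption \ref{A:main}{\rm(i),(ii)} hold, and let $\Delta$ be a Borel set with $\int_0^1\|F\Es_r(\Delta\cap[-n,n])\|_2^2\,dr<\infty$ for all $n$. Then $\xis$ is absolutely continuous on $\Delta$ and has an integer-valued density. The same holds for each of the measures $\xi^{(pp)}$ and $\xi^{(sc)}$, obtained by replacing $\Es_r$ with the pure point or the singular continuous part of $E_r$.
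\end{cor}
\begin{proof}
By Lemma \ref{L:null}, Theorem \ref{T:main} applies to each of the three parts of $E_r(\Delta\cap[-n,n])$.
\end{proof}

Since (\ref{F:xiP}) is additive along the path, the corollary extends to piecewise $C^2$ paths.

It contains the earlier integrality theorems. For bounded $V$ and $\varphi=1$ on $\Delta$ we have $\||V|^{1/2}\Es_r(\Delta)\|_2^2\le\|V\varphi(H_r)\|_1$. This covers \cite{Az07,Az11}, and also all trace compatible operators \cite{AS}, for which $V\varphi(H_r)$ is trace norm continuous when $\varphi\in C_c^\infty(\R)$. For bounded $\Delta$ we also have $\|F\Es_r(\Delta)\|_2\le c_\Delta\|F(H_r-i)^{-1}\|_2$, which covers \cite{AD19}.

For positive perturbations no convergence hypothesis is needed.

\begin{cor}
Let $H_0$ be self-adjoint, let $V\ge0$ be bounded, and let $H_r=H_0+rV$. Then there is a Borel function $\xis\colon\R\to\{0,1,2,\dots,\infty\}$ such that for every Borel set $B$
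$$
\int_0^1\Tr\big(V^{1/2}\Es_r(B)V^{1/2}\big)\,dr=\int_B\xis(\lambda)\,d\lambda .
$$
\end{cor}
\begin{proof}
It is enough to work inside a bounded interval $\Delta$. Take $F=V^{1/2}$, $J_r=r$ and $P_r=\Es_r(\Delta)$. Lemma \ref{L:comm} gives $\pi i[A,S]=(G^*U_0)(G^*U_0)^*$. For $B\subset\Delta$ the left side of the formula is $\sum_j\|E_A(B)G^*U_0e_j\|^2$, where $e_j$ is an orthonormal basis of $\cH$. By Lemma \ref{L:KP} each term is an absolutely continuous measure. So the sum has a density $\xis$ with values in $[0,\infty]$. Now apply Corollary \ref{C:parts} to the sets $\{\lambda\in\Delta:\xis(\lambda)\le n\}$.
\end{proof}

We turn to formula (\ref{F:mu}).

\begin{assump}\label{A:LAP}
$H_r=H_0+rF^*JF$, where $F\colon\cH\to\cK$ and $J=J^*$ are bounded, and $T_0(z)=F(H_0-z)^{-1}F^*$ is compact for non-real $z$.
\end{assump}

Let $\Lambda$ be the Borel set of those $\lambda\in\R$ for which $T_0(\lambda+iy)$ has a norm limit $T_0(\lambda+i0)$ as $y\to0^+$. The limiting absorption principle on an interval means that $\Lambda$ contains almost all of its points.

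For non-real $z$, and for $z=\lambda\pm i0$ with $\lambda\in\Lambda$, put
$$
T_r(z)=T_0(z)(1+rJT_0(z))^{-1}.
$$
This is a meromorphic function of $r\in\mathbb C$. For real $r$ and non-real $z$ the inverse exists, and $T_r(z)=F(H_r-z)^{-1}F^*$.

We recall some definitions from \cite{Az16}. A number $r$ is a \emph{resonance point} of $z$ if $-1/r$ is an eigenvalue of $JT_0(z)$. It is counted with the algebraic multiplicity of that eigenvalue. The resonance points of $\bar z$ are the conjugates of those of $z$. Only finitely many resonance points of $\lambda+i0$ lie in $[0,1]$. When $\lambda+i0$ is moved to $\lambda+iy$ with small $y>0$, they leave the real axis: $N_+$ of them go up and $N_-$ go down. The \emph{total resonance index} is $\ind(\lambda)=N_+-N_-$.

Fix an orthonormal basis $k_j$ of $\cK$. Let $M^{(s)}(B)=\int_0^1F\Es_r(B)F^*\,dr$, as a weak integral. Let $d_{jl}$ be a Borel density of the absolutely continuous part of the measure $\la k_j,M^{(s)}(\cdot)k_l\ra$. Suppressing $\lambda$ in the notation, we write
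$$
K_y=JT_0(\lambda+iy)\quad(y\ge0),\qquad M_y=\frac1\pi\int_0^1\Im T_r(\lambda+iy)\,dr\quad(y>0).
$$

\begin{lemma}\label{L:good}
There is a Borel set $\Lambda'\subset\Lambda$, with $\Lambda\setminus\Lambda'$ null, such that for all $j,l$:

{\rm(a)} $\la k_j,M^{(s)}(B)k_l\ra=\int_Bd_{jl}\,d\lambda$ for all Borel sets $B\subset\Lambda'$;

{\rm(b)} for $\lambda\in\Lambda'$,
$$
\lim_{y\to0^+}\la k_j,M_yk_l\ra=\frac1\pi\int_0^1\la k_j,\Im T_r(\lambda+i0)k_l\ra\,dr+d_{jl}(\lambda),
$$
and the integral converges absolutely;

{\rm(c)} for $\lambda\in\Lambda'$, the number $1$ is not a resonance point of $\lambda+i0$.
\end{lemma}
\begin{proof}
For (a), remove a null set which carries the singular parts of these countably many measures.

The function $\la k_j,M_yk_l\ra$ is the Poisson integral of the finite measure
$$
\int_0^1\la k_j,FE^{(a)}_r(\cdot)F^*k_l\ra\,dr+\la k_j,M^{(s)}(\cdot)k_l\ra .
$$
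By Fatou's theorem, for each $r$ the measure under the integral sign has density $\pi^{-1}\lim_{y\to0^+}\la k_j,\Im T_r(\lambda+iy)k_l\ra$. Its $L^1$ norm is at most $\|F\|^2$. Fubini's theorem and a second use of Fatou's theorem give (b) for a.e.\ $\lambda\in\Lambda$.

For (c), let $Z_y=(1+K_y)^{-1}=1-JT_1(\lambda+iy)$. The matrix elements of $JT_1(z)$ are Cauchy transforms of finite measures. So for a.e.\ $\lambda\in\Lambda$ all matrix elements of $Z_y$ have finite limits. Suppose that, for such a $\lambda$, $\|Z_y\|\to\infty$ along a sequence $y\to0^+$. Then $Z_y/\|Z_y\|\to0$ weakly. We have $Z_y=1-K_y+K_yZ_yK_y$, and $K_y$ converges in norm to a compact operator. Hence $Z_y/\|Z_y\|\to0$ in norm, which is impossible. So $Z_y$ stays bounded, and $1+K_0$ is invertible.
\end{proof}

With no trace class hypothesis, the convergence in (b) is too weak to control traces. The next lemma strengthens it.

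\begin{lemma}\label{L:norm}
For $\lambda\in\Lambda'$, the operators $M_y$ converge in norm as $y\to0^+$.
\end{lemma}
\begin{proof}
For real $r$ and $z=\lambda+iy$,
$$
\Im T_r(z)=\big((1+rK_y)^{-1}\big)^*\,\Im T_0(z)\,(1+rK_y)^{-1}.
$$
So $M_y=a_y^*a_y$, where $a_y\colon\cK\to L^2(0,1;\cK)$ is given by
$$
(a_yk)(r)=\pi^{-1/2}(\Im T_0(z))^{1/2}(1+rK_y)^{-1}k .
$$

Let $Q_0$ be the Riesz projection of $K_0$ for its eigenvalues in $(-\infty,-1]$. It has finite rank. For small $y$ let $Q_y$ be the Riesz projection of $K_y$ for the same contour, so that $Q_y\to Q_0$ in norm. The operator $1+rK_0(1-Q_0)$ is invertible for all $r\in[0,1]$. Hence
$$
(1+rK_y)^{-1}(1-Q_y)=\big(1+rK_y(1-Q_y)\big)^{-1}(1-Q_y)
$$
converges in norm, uniformly in $r\in[0,1]$. Therefore $b_y=a_y(1-Q_y)$ converges in norm. Its limit is compact, because it is given by a norm continuous function of $r$ with compact values.

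Let $\Pi_m$ be the projection onto the span of $k_1,\dots,k_m$, and let $0<\eps<\frac12$. By compactness there is an $m$ such that $\|Q_y(1-\Pi_m)\|\le\eps$ and $\|b_y(1-\Pi_m)\|\le\eps$ for all small $y$. Since $a_y=a_yQ_y+b_y$,
$$
\|a_y(1-\Pi_m)\|\le\eps(\|a_y\|+1).
$$
By Lemma \ref{L:good}(b), $\Pi_mM_y\Pi_m$ converges, so $\|a_y\Pi_m\|$ stays bounded. The last inequality then shows that $\|a_y\|$ stays bounded. Using the inequality once more, we get
$$
\limsup_{y\to0^+}\|M_y-\Pi_mM_y\Pi_m\|\le c\,\eps,
$$
with $c$ independent of $\eps$. Hence $M_y$ is Cauchy in norm.
\end{proof}

\begin{thm}\label{T:LAP}
Let Assumption \ref{A:LAP} hold. Then there are bounded Borel sets $\Delta_1\subset\Delta_2\subset\dots\subset\Lambda$, covering $\Lambda$ up to a null set, such that
$$
\int_0^1\|F\Es_r(\Delta_n)\|_2^2\,dr<\infty\quad\text{for all }n .
$$
Thus $\xis(\lambda)$ is defined for a.e.\ $\lambda\in\Lambda$. Moreover, $\xis(\lambda)=\ind(\lambda)$ for a.e.\ $\lambda\in\Lambda$.
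\end{thm}
\begin{proof}
Fix $\lambda\in\Lambda'$. Around the resonance points of $\lambda+i0$ in $[0,1]$ take disjoint closed discs, centred at these points, which contain no other resonance point and neither $0$ nor $1$. This is possible by Lemma \ref{L:good}(c). Let $\gamma$ be the path from $0$ to $1$ which follows the real axis outside the discs and the upper semicircles around them. For $z=\lambda+iy$ with small $y>0$ put
$$
D_y=M_y-\frac1{2\pi i}\int_\gamma\big(T_r(z)-T_r(\bar z)\big)\,dr .
$$
Then $D_y$ is the sum of the residues of $T_r(z)-T_r(\bar z)$ in the upper half-discs.

At a resonance point, the rank of the residue of $T_r(z)$ is at most the multiplicity of the point. The residue of $JT_r(z)=K_y(1+rK_y)^{-1}$ is the corresponding Riesz projection of $K_y$. Indeed, this function equals $(r+K_y^{-1})^{-1}$ on the range of the projection and is holomorphic near the point on its kernel. The same holds for $\bar z$. The upper half-discs contain $N_+$ resonance points of $z$ and $N_-$ resonance points of $\bar z$. Hence
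$$
\operatorname{rank}D_y\le N_++N_-,\qquad\Tr(JD_y)=N_+-N_- .
$$

The path $\gamma$ avoids the resonance points of $\lambda\pm i0$, so the integral over $\gamma$ converges in norm as $y\to0^+$. By Lemma \ref{L:norm}, $D_y$ has a norm limit $D(\lambda)$. Since the ranks are bounded, $D(\lambda)$ has finite rank and the convergence holds in trace norm. Thus
\begin{equation}\label{F:ind}
\Tr(JD(\lambda))=\ind(\lambda).
\end{equation}

By Lemma \ref{L:good}(b), the meromorphic function
$$
r\mapsto\la k_j,(T_r(\lambda+i0)-T_r(\lambda-i0))k_l\ra
$$
is integrable over $[0,1]$. So it has no poles at the centres of the discs, and its integrals over $\gamma$ and over $[0,1]$ agree. The formula in (b) now gives $\la k_j,D(\lambda)k_l\ra=d_{jl}(\lambda)$. In particular, $D(\lambda)$ is measurable.

Let $\Delta_n=\{\lambda\in\Lambda':|\lambda|\le n,\ \|D(\lambda)\|_1\le n\}$. By Lemma \ref{L:good}(a), $M^{(s)}(B)=\int_BD(\lambda)\,d\lambda$ for $B\subset\Delta_n$, and this integral converges in trace norm. Therefore
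$$
\int_0^1\|F\Es_r(\Delta_n)\|_2^2\,dr=\Tr M^{(s)}(\Delta_n)<\infty .
$$
Finally, by (\ref{F:ind}), $\xis(B)=\Tr(JM^{(s)}(B))=\int_B\ind(\lambda)\,d\lambda$ for $B\subset\Delta_n$.
\end{proof}

The scattering matrix of the pair $H_1,H_0$ can be joined to the identity in two ways: by sending $\Im z$ to $\infty$, or by sending $r$ to $0$. The singular $\mu$-invariant $\mus(\lambda)$ is the difference of the two resulting spectral flows on the unit circle. We use the sign convention of \cite{Az07}.

\begin{cor}
If Assumption \ref{A:LAP} holds and $F$ has trivial kernel and cokernel, then $\xis(\lambda)=-\mus(\lambda)$ for a.e.\ $\lambda\in\Lambda$.
\end{cor}
\begin{proof}
In this setting, the main theorem of \cite{AD20} states that $\ind(\lambda)=-\mus(\lambda)$ whenever the norm limits $T_0(\lambda+i0)$ and $T_1(\lambda+i0)$ exist. By Lemma \ref{L:good}(c), both exist for $\lambda\in\Lambda'$. Apply Theorem \ref{T:LAP}.
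\end{proof}

We end with the limits of these results. It was announced in \cite{Az21}, with a sketch of proof, that under the limiting absorption principle $F\Es_r(\Delta)$ is Hilbert--Schmidt for suitable large sets $\Delta$ and for \emph{every} $r$. We have not used this statement. Theorem \ref{T:LAP} gives it for almost every $r\in[0,1]$, together with the integrability in $r$ that the definition of $\xis$ requires.

For sign-indefinite $V$, we do not know whether (\ref{F:hyp}) can be weakened to integrability of $\|\Es_r(\Delta)V\Es_r(\Delta)\|_1$. For sign-definite $V$ the two conditions coincide. Finally, $\xis$ depends in general on the path and not only on its ends \cite{Az11,AD19}.

\appendix
\section{Examples}

\subsection{Magnetic Schr\"odinger operators in any dimension}
Let $\nu\ge1$ and $a\in L^2_{\rm loc}(\R^\nu;\R^\nu)$, and let $W\in L^1_{\rm loc}(\R^\nu)$ be real and bounded below. Let $H_0=(-i\nabla-a)^2+W$ be defined by its quadratic form. No decay of $a$ or $W$ is assumed, so $H_0$ may have dense point spectrum, singular continuous spectrum or embedded eigenvalues.

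\begin{prop}
Let $V\in L^1(\R^\nu)\cap L^\infty(\R^\nu)$ be real, and let $H_r=H_0+rV$. Then $\xis$, $\xi^{(pp)}$ and $\xi^{(sc)}$ are locally integrable integer-valued functions on $\R$.
\end{prop}
\begin{proof}
Choose $c$ such that $W+rV\ge-c$ for $r\in[0,1]$. The diamagnetic inequality \cite{Si} gives $|e^{-H_r}f|\le e^c\,h*|f|$, where $h(x)=(4\pi)^{-\nu/2}e^{-|x|^2/4}$. So $e^{-H_r}$ has an integral kernel dominated by $e^ch(x-x')$. For a bounded set $\Delta$ it follows that
$$
\big\||V|^{1/2}\Es_r(\Delta)\big\|_2\le e^{\sup\Delta}\,\big\||V|^{1/2}e^{-H_r}\big\|_2\le e^{c+\sup\Delta}\,\|h\|_{L^2}\|V\|_{L^1}^{1/2}.
$$
Hence Corollary \ref{C:parts} applies.
\end{proof}

For $\xis$, with $\nu\le3$, $a=0$ and bounded $W$, this is the theorem of \cite{AD19}.

\subsection{A path which has no spectral shift function}
Let $\cH=L^2(\R)\oplus\mathbb C$, let $H_0=x\oplus0$, and let $V=1$. Then $\Tr(VE_r(\Delta))=\infty$ for every open interval $\Delta$, so neither $\xi$ nor $\xia$ exists. Condition (\ref{F:hyp}) holds, because $\Es_r(\R)$ has rank one. Here $A$ is multiplication by $r$ in $L^2(0,1)$, and $S_\pm=\pm1$. Thus $\xis=m_+=1_{[0,1]}$, which records the motion of the embedded eigenvalue from $0$ to $1$.

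\end{document}
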